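\documentclass[12pt,british]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Attracting Fatou cycles without the Brjuno condition]{Attracting Fatou cycles without the Brjuno condition and of arbitrary finite homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

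\begin{abstract}
We show that the basins of type $\C\times(\C^*)^{d-1}$ found by Bracci, Raissy and Stens{\o}nes and by Reppekus are Fatou components without any arithmetic condition on the multipliers. More generally, the product of $\C$ with any component of the Milnor fibre of a weighted homogeneous polynomial is a non-recurrent attracting Fatou component of an automorphism of $\C^d$. Such components therefore need not be products of copies of $\C$ and $\C^*$, even for $d=2$. In higher dimensions we realise the homotopy type of every connected finite complex, in cycles of any period. Finally, we construct an orbit converging to a non-resonant elliptic fixed point in $\C^2$, and deduce that for $d\ge3$ the basins need not contain all attracted orbits once the Brjuno condition is dropped.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a holomorphic automorphism of $\C^d$, $d\ge2$. A \emph{Fatou component} of $F$ is a maximal domain $V$ on which the iterates $F^n$ form a normal family. A periodic Fatou component is \emph{attracting} if the iterates converge on it to a fixed point, and it is then \emph{non-recurrent} if this point lies on $\partial V$.

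The basins of Hakim's theory of maps tangent to the identity are biholomorphic to $\C^d$ (see \cite{AR}). Stens{\o}nes and Vivas \cite{SV} found basins of type $\C^2\times(\C^*)^{d-2}$, and Bracci, Raissy and Stens{\o}nes \cite{BRS} found an attracting Fatou component of type $\C\times(\C^*)^{d-1}$. Extending the latter example, Reppekus \cite{Re} studied the germs
\begin{equation}\label{eq:mono}
F(z)=\Lambda z\Bigl(1-\frac{u^k}{kd}\Bigr)+O(\|z\|^l),\qquad u=z^1\cdots z^d,
\end{equation}
where $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ and $|\lambda_j|=1$. He assumes that $l>2kd+1$ and that $F$ is \emph{one-resonant}, meaning that $\lambda^\alpha=\lambda_j$ for $\alpha\in\N^d$ exactly when $\alpha\in e_j+\N(1,\dots,1)$. He obtains $k$ basins, which for automorphisms are biholomorphic to $\C\times(\C^*)^{d-1}$. If any $d-1$ of the multipliers satisfy the Brjuno condition, he proves moreover that the basins are unions of Fatou components, and that all other stable orbits near $0$ lie on $d$ Siegel hypersurfaces.

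Two problems are left open in \cite{Re}. The first is to identify the Fatou components containing the basins when the Brjuno condition fails. The arguments of \cite{BRS} and \cite{Re} need invariant hypersurfaces, and the recent sectorial normalisation of Chatal and Stolovitch \cite{CS} assumes a Diophantine condition. The second is whether every invariant non-recurrent attracting Fatou component of an automorphism is biholomorphic, or at least homotopy equivalent, to a product of copies of $\C$ and $\C^*$. We settle both. Below, $z_n=F^n(z)$ and $u_n=u(z_n)$.

\begin{mainthm}\label{thm:A}
Let $F$ be a germ of the form \eqref{eq:mono} with $l=kd+2$, such that $\omega:=\lambda_1\cdots\lambda_d$ is a root of unity whose order $p$ divides $k$. For $h=0,\dots,k-1$ let
\[
\Omega_h:=\bigl\{z\bigm|\|z_n\|=O(n^{-1/(kd)}),\ n^{1/k}\omega^{-n}u_n\to e^{2\pi ih/k}\bigr\}.
\]
\begin{enumerate}
\item Each $\Omega_h$ is a non-empty union of Fatou components.
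\item If $F$ is an automorphism of $\C^d$, then each $\Omega_h$ is a single Fatou component, on which $F^p$ is biholomorphically conjugate to the map $(\zeta,\xi)\mapsto(\zeta+1,\xi)$ of $\C\times(\C^*)^{d-1}$. These components form $k/p$ cycles of period $p$.
\item If $F$ is one-resonant, then every $z\ne0$ with $\|z_n\|=O(n^{-\varepsilon})$ for some $\varepsilon>0$ lies in one of the $\Omega_h$.
\end{enumerate}
\end{mainthm}

In the setting of \cite{Re}, the $\Omega_h$ are the basins constructed there (Remark~\ref{rem:same}). No Brjuno condition is assumed, and the first two parts do not need one-resonance. The order $l=kd+2$ is optimal, since $l=kd+1$ would allow $F=\Lambda$.

The first two parts are a special case of a result in which $u^k$ is replaced by an arbitrary weighted homogeneous polynomial. Fix real numbers $w_1,\dots,w_d>0$, call $w\cdot\alpha$ the \emph{weight} of $z^\alpha$, and put
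\[
W:=\diag(w_1,\dots,w_d),\qquad\rho(z):=\max_j|z^j|^{1/w_j}.
\]
Let $P\ne0$ be a polynomial all of whose monomials have weight $1$. Its \emph{Milnor fibre} $X:=\{P=1\}$ is a smooth hypersurface of $\C^d$. Let $\Lambda$ be a diagonal unitary matrix with $P\circ\Lambda=P$, for instance the identity, and consider germs with components
\begin{equation}\label{eq:general}
F^j(z)=\lambda_jz^j\bigl(1-w_jP(z)\bigr)+(\text{monomials of weight}>w_j+1).
\end{equation}

\begin{mainthm}\label{thm:B}
Let $F$ be of the form \eqref{eq:general} and $\Omega:=\{z\neq0\mid\rho(z_n)=O(1/n)\}$.
\begin{enumerate}
\item The set $\Omega$ is open, and its connected components are Fatou components.
\item The limit $\sigma(z):=\lim_n\Lambda^{-n}n^Wz_n$ exists locally uniformly and maps $\Omega$ onto $X$. There is a holomorphic function $\psi$ such that $\phi=(\psi,\sigma):\Omega\to\C\times X$ is injective and
\[
\phi\circ F=(\psi+1,\Lambda\sigma).
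\]
\item If $F$ is an automorphism of $\C^d$, then $\phi(\Omega)=\C\times X$. Automorphisms of the form \eqref{eq:general} exist for all $w$, $P$ and $\Lambda$ as above.
\end{enumerate}
\end{mainthm}

For equal weights and $\Lambda$ the identity, these are the dicritical germs, whose local attracting domains were found by Brochero Mart\'inez \cite{Br} (see \cite[Proposition~3.1]{Ab}). Runge embeddings of tubes such as $\C\times X$ were obtained by Forstneri\v{c} and Wold \cite{FW} by non-dynamical methods. Theorem~\ref{thm:B} leads to a negative answer to the second problem in every dimension.

\begin{mainthm}\label{thm:C}
Each of the following occurs as an invariant non-recurrent attracting Fatou component of an automorphism of $\C^d$.
\begin{enumerate}
\item For any $d\ge2$ and $r\ge1$, a domain homotopy equivalent to a wedge of $r$ spheres of dimension $d-1$.
\item For $d=m+N+1$, a domain biholomorphic to $\C^{N+1}\times D$, where $D$ is any connected component of $\{\Re g_1>0,\dots,\Re g_N>0\}$ and $g_1,\dots,g_N$ are any non-constant polynomials on $\C^m$.
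\item For $d=4q+5$, a domain homotopy equivalent to any given connected finite simplicial complex of dimension $q$.
\end{enumerate}
In (2) and (3) one can also obtain arbitrarily many cycles of such components, of any prescribed period, all attracted to the same point.
\end{mainthm}

For example, the product of $\C^2$ and a disc occurs in $\C^3$. Every free group of finite rank is the fundamental group of an attracting Fatou component in $\C^2$, and every finitely presented group is one in $\C^{13}$.

It remains to ask how much of the classification of orbits in \cite{Re} survives without the Brjuno condition. The Siegel hypersurfaces do not (Remark~\ref{rem:Yoccoz}). One might still expect that the rate assumption in Theorem~\ref{thm:A}(3) can be dropped, because in one variable no non-trivial orbit converges to an irrationally indifferent fixed point, by P\'erez-Marco's answer \cite{PM} to a question of Dulac and Fatou. We show that this fails in several variables.

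\begin{mainthm}\label{thm:D}
There is an entire map $f$ of $\C^2$ with $f(0)=0$ and $df_0=\diag(\lambda_1,\lambda_2)$, where $|\lambda_1|=|\lambda_2|=1$ and $\lambda^\mu\neq1$ for all $\mu\in\Z^2\setminus\{0\}$, that has an orbit in $(\C^*)^2$ converging to $0$.

Consequently, for all $d\ge3$, $k\ge1$ and $l\ge kd+2$, there is a one-resonant germ of the form \eqref{eq:mono} with a non-zero orbit that converges to $0$ and lies in none of the $\Omega_h$.
\end{mainthm}

We do not know whether the second assertion holds for $d=2$, or whether such orbits can fill an open set. We also do not claim that the dimension in Theorem~\ref{thm:C}(3) is minimal.

\subsection*{Outline}
Section~\ref{sec:local} constructs local basins, and Section~\ref{sec:elim} an approximate Fatou coordinate. In Section~\ref{sec:orbits} we find a gap in the possible rates of convergence and combine it with Hadamard's three circles theorem to identify the Fatou components. This step takes the place of the small divisor arguments and of the Kobayashi distance estimates in \cite{BRS,Re}. Section~\ref{sec:internal} completes the proof of Theorem~\ref{thm:B}. Theorems~\ref{thm:A} and~\ref{thm:C} are deduced in Section~\ref{sec:cycles}. Section~\ref{sec:slow}, which can be read independently, proves Theorem~\ref{thm:D}.

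\subsection*{Conventions}
As in \cite{Re}, we write $z=(z^1,\dots,z^d)$ and use a lower index $n$ for values along an orbit. Multi-indices are denoted by $\alpha,\beta,\mu$, the unit vectors by $e_j$, and $\N^*=\N\setminus\{0\}$. For $\Re t>0$ we set $t^W=e^{W\log t}$, with the principal logarithm. The notation $a\approx b$ means $a=O(b)$ and $b=O(a)$.

For a germ we fix an injective representative on an open neighbourhood of $0$. Asymptotic statements about $z_n$ include the requirement that all $z_n$ are defined, and the Fatou set consists of the points near which all iterates are defined and form a normal family.

\numberwithin{equation}{section}

\section{Local basins of attraction}\label{sec:local}

Until the end of Section~\ref{sec:internal}, $F$ is of the form \eqref{eq:general}. Only finitely many monomials have weight below a given bound, and a convergent series of monomials of weight at least $\nu$ is $O(\rho^\nu)$. Hence there is $\eta\in(0,1]$ such that
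\begin{equation}\label{eq:exp}
F(z)=\Lambda e^{-P(z)W}z+E(z),\qquad E^j=O(\rho^{w_j+1+\eta}),
\end{equation}
where all monomials of $E^j$ have weight at least $w_j+1+\eta$. For $s\in\C$ we have
\[
P(e^{sW}z)=e^sP(z),\qquad\rho(e^{sW}z)=|e^s|\rho(z).
\]
Since the monomials of $P$ have weight $1$, we have $P=O(\rho)$ and
\begin{equation}\label{eq:PF}
P\circ F=Pe^{-P}+O(\rho^{2+\eta}).
\end{equation}

Following the idea of \cite{BZ}, we use $P$ as a parabolic variable. The functions
\[
U:=1/P(z),\qquad\xi:=U^Wz
\]
map $\{\Re P>0\}$ biholomorphically onto $\{\Re U>0\}\times X$, with inverse $z=U^{-W}\xi$. For $R,M>0$ let
\[
B(R,M):=\{z\mid\Re U>R,\ \rho(\xi)<M\}.
\]
On this set $\rho(z)<M/|U|$, so $\rho\approx|P|$ with constants independent of $R$.

\begin{lem}\label{lem:local}
Let $M>0$ and let $R$ be sufficiently large. For all $z\in B(R,M)$ and $n\ge1$,
\[
z_n\in B(R,2M),\qquad\Re U_n\ge\Re U+n/2,\qquad\rho(z_n)\le4M/n.
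\]
Moreover $U_n/n\to1$ locally uniformly, and $\Lambda^{-n}\xi_n$ converges uniformly on $B(R,M)$ to a holomorphic map $\sigma$ into $X$ with $\sigma=\xi+O((\Re U)^{-\eta})$.
\end{lem}

\begin{proof}
On $B(R,2M)$, equation \eqref{eq:PF} gives $U_1=U\exp(P+O(|U|^{-1-\eta}))$. Together with \eqref{eq:exp}, this yields
\begin{equation}\label{eq:step}
U_1=U+1+O(|U|^{-\eta}),\qquad\xi_1=\Lambda\xi+O(|U|^{-1-\eta}),
\end{equation}
with constants independent of large $R$. Suppose that $z\in B(R,M)$ and $z_0,\dots,z_{n-1}\in B(R,2M)$. Then $\Re U_i\ge\Re U+i/2$ for $i\le n$, and
\[
\sum_{i<n}\|\Lambda^{-i-1}\xi_{i+1}-\Lambda^{-i}\xi_i\|\le C\sum_{i\geq 0}(\Re U+i/2)^{-1-\eta}=O((\Re U)^{-\eta}).
\]
For large $R$ this is less than the distance between $\{\rho\le M\}$ and $\{\rho\ge2M\}$, so $z_n\in B(R,2M)$. By induction these estimates hold for all $n$, and the assertions follow from them and \eqref{eq:step}.
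\end{proof}

\section{Elimination of terms}\label{sec:elim}

The first error term in \eqref{eq:step} need not be summable along orbits. We remove its non-summable part. Only finitely many terms are involved, so no arithmetic condition arises.

\begin{lem}\label{lem:elim}
There are $\varepsilon>0$ and a holomorphic function $\Psi$ on $\{\Re P>0\}$ such that, for every $M$ and all sufficiently large $R$, we have on $B(R,M)$
\[
\Psi=U+o(U)\ \text{ as }U\to\infty,\qquad\Psi\circ F-\Psi-1=O(|U|^{-1-\varepsilon}).
\]
\end{lem}

\begin{proof}
Call $Q=cz^\alpha P^{-r}$, with $c\in\C$ and $r\in\N$, a \emph{term} of weight $\nu=w\cdot\alpha-r$. It is $O(\rho^\nu)$ on $B(R,M)$. The series
\[
z^\alpha\circ F-\lambda^\alpha z^\alpha\bigl(1-(w\cdot\alpha)P\bigr)\quad\text{and}\quad P\circ F-P(1-P)
\]
contain only monomials of weight at least $w\cdot\alpha+1+\eta$ and $2+\eta$, respectively. Expanding $(P\circ F)^{-r}$ by the binomial series, we obtain
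\begin{equation}\label{eq:term}
Q\circ F=\lambda^\alpha Q\,(1-\nu P)+S+O(\rho^2),
\end{equation}
where $S$ is a finite sum of terms of weight at least $\nu+1+\eta$, independent of $M$.

Start with $\Psi=1/P$. By \eqref{eq:term}, the defect $\Psi\circ F-\Psi-1$ is a finite sum of terms with weights in $[\eta,1]$, plus $O(\rho^{1+\varepsilon})$ for some $\varepsilon>0$. For each of these terms $Q=cz^\alpha P^{-r}$, of weight $\nu$, subtract from $\Psi$ the function
\[
\tilde Q:=\begin{cases}
Q/(\lambda^\alpha-1)&\text{if }\lambda^\alpha\ne1,\\
Q/((1-\nu)P)&\text{if }\lambda^\alpha=1,\ \nu<1,\\
-(Q/P)\log P&\text{if }\lambda^\alpha=1,\ \nu=1.
\end{cases}
\]
In each case $\tilde Q=o(U)$. By \eqref{eq:term} and \eqref{eq:PF}, the function $\tilde Q\circ F-\tilde Q-Q$ is $O(\rho^{1+\nu})$ in the first case and $O(\rho^{1+\eta}|\log\rho|)$ in the third. In the second case it is $O(\rho^2)$ plus finitely many terms of weight at least $\nu+\eta$. So the new defect has the same form as the old one, possibly with a smaller $\varepsilon$, and the lower bound on its weights has increased by $\eta$. After finitely many rounds, no term of weight at most $1$ is left.
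\end{proof}

\section{Classification of attracted orbits}\label{sec:orbits}

We first show that an orbit converging almost as fast as those in $\Omega$ already belongs to $\Omega$. Nothing is assumed about its position relative to $\{P=0\}$.

\begin{prop}\label{prop:gap}
Let $z\ne0$ and suppose $\rho(z_n)=O(n^{-a})$ for some $a>2/(2+\eta)$. Then $nP(z_n)\to1$, and $n\rho(z_n)$ has a finite positive limit. In particular $z\in\Omega$.
\end{prop}

\begin{proof}
We may assume $a<1$. Then $b:=a(1+\eta)$ lies in $(1,2)$ and $2-b<a$. Put
\[
s_n:=\sum_{i<n}P(z_i),\qquad t_n:=e^{s_n},\qquad y_n:=\Lambda^{-n}e^{s_nW}z_n\ne0,
\]
so that $P(y_n)=t_nP(z_n)$ and $\rho(y_n)=|t_n|\rho(z_n)$. By \eqref{eq:exp},
\[
y^j_{n+1}-y^j_n=\lambda_j^{-n-1}e^{w_js_{n+1}}E^j(z_n)=O\bigl(\rho(y_n)^{w_j}n^{-b}\bigr).
\]
Hence $\rho(y_{n+1})/\rho(y_n)=1+O(n^{-b})$, and $\rho(y_n)$ has a finite positive limit. It follows that $y_n=y+O(n^{1-b})$ for some $y\ne0$, and that $|t_n|\ge cn^a$ for some $c>0$. On the other hand,
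\[
t_{n+1}-t_n=t_n\bigl(e^{P(z_n)}-1\bigr)=P(y_n)(1+o(1)).
\]
If $P(y)=0$, this is $O(n^{1-b})$, so $t_n=O(n^{2-b})=o(n^a)$, a contradiction. Thus $t_n/n\to P(y)\ne0$. Therefore $nP(z_n)=nP(y_n)/t_n\to1$ and $n\rho(z_n)\to\rho(y)/|P(y)|$.
\end{proof}

\begin{cor}\label{cor:open}
For every $z\in\Omega$ there is $M$ such that, for every $R$, we have $z_n\in B(R,M)$ for all large $n$. The set $\Omega$ is open, and $n\rho(z_n)$ is bounded locally uniformly on $\Omega$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:gap}, $U_n/n\to1$ and $\rho(\xi_n)=|U_n|\rho(z_n)$ is bounded. This is the first assertion. The others follow from it and Lemma~\ref{lem:local}.
\end{proof}

\subsection{Global basins are Fatou components}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
By Corollary~\ref{cor:open}, a connected component $C$ of $\Omega$ lies in a Fatou component $V$. By normality and the identity principle, $F^n\to0$ locally uniformly on $V$. If the coordinates are ordered by weight, $dF_0$ is triangular with diagonal $\Lambda$. So $|\det dF^n_0|=1$ for all $n$, and hence $0\notin V$.

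Suppose $C\ne V$. Then $V$ contains a point of $\partial C$. Choose $c\in C$ so close to it that, with $r:=\operatorname{dist}(c,\partial C)$, the closed ball of radius $2r$ about $c$ lies in $V$. Let
\[
m_n(t):=\max_{\|z-c\|\le t}\rho(z_n).
\]
Then $m_n(2r)\to0$, and $m_n(r')=O(1/n)$ for each fixed $r'\in(0,r)$ by Corollary~\ref{cor:open}. Hadamard's three circles theorem, applied to each component of $F^n$ on each complex line through $c$, gives
\[
m_n(r)\le m_n(r')^a\,m_n(2r)^{1-a}=O(n^{-a}),\qquad a=\frac{\log2}{\log(2r/r')}.
\]
For $r'$ close to $r$ we have $a>2/(2+\eta)$. By Proposition~\ref{prop:gap}, the closed ball of radius $r$ about $c$ then lies in $\Omega$, and hence in $C$. This is impossible, because it meets $\partial C$.
\end{proof}

\subsection{The one-resonant case}

Here the gap covers all polynomial rates. Note that \eqref{eq:mono} with $l=kd+2$ is the case $w_j=1/(kd)$, $P=u^k$ of \eqref{eq:general}, and that then $\rho(z)\approx\|z\|^{kd}$.

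\begin{prop}\label{prop:poly}
Let $F$ be a one-resonant germ of the form \eqref{eq:mono} with $l=kd+2$. If $z\ne0$ and $\|z_n\|=O(n^{-\varepsilon})$ for some $\varepsilon>0$, then $z\in\Omega$.
\end{prop}

\begin{proof}
Choose an integer $L\geq kd+2$ with $(L-1)\varepsilon\ge5$. Hypothesis and conclusion are invariant under local changes of coordinates. After finitely many steps of the Poincar\'e--Dulac normalisation, we may therefore assume
\[
F^j(z)=\lambda_jz^j\bigl(1-u^k/(kd)+O(u^{k+1})\bigr)+O(\|z\|^L).
\]
With $P_n=u_n^k$, this gives
\begin{align}
P_{n+1}&=P_n-P_n^2+o(P_n^2)+O(n^{-5}),\label{eq:Pn}\\
\|z_{n+1}\|/\|z_n\|&=|1-P_n/(kd)|+o(P_n)+O(n^{-5}).\label{eq:norm}
\end{align}
Since $z_n\to0$, \eqref{eq:norm} shows that $\sum|P_n|=\infty$. So $|P_n|>n^{-2}$ for infinitely many $n$. For such $n$, \eqref{eq:Pn} gives $1/P_{n+1}=1/P_n+1+o(1)$, and hence $|P_{n+1}|>(n+1)^{-2}$ if $n$ is large. These relations thus hold for all large $n$, and $nP_n\to1$. Now \eqref{eq:norm} yields $\rho(z_n)=n^{-1+o(1)}$, and Proposition~\ref{prop:gap} applies.
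\end{proof}

\section{Internal dynamics and geometry}\label{sec:internal}

In this section we prove parts (2) and (3) of Theorem~\ref{thm:B}.

\subsection{Fatou coordinates}

By Lemmas~\ref{lem:local} and~\ref{lem:elim} and Corollary~\ref{cor:open}, the limits
\[
\psi(z):=\lim_{n\to\infty}\bigl(\Psi(z_n)-n\bigr),\qquad\sigma(z):=\lim_{n\to\infty}\Lambda^{-n}\xi_n=\lim_{n\to\infty}\Lambda^{-n}n^Wz_n
\]
exist locally uniformly on $\Omega$. The holomorphic map $\phi=(\psi,\sigma):\Omega\to\C\times X$ satisfies $\phi\circ F=(\psi+1,\Lambda\sigma)$ by construction. The same lemmas give $\psi-\Psi=O((\Re U)^{-\varepsilon})$ on $B(R,M)$ for large $R$. Thus, for each $M$,
\begin{equation}\label{eq:asymp}
\psi/U\to1\quad\text{and}\quad\sigma-\xi\to0\qquad\text{as }\Re U\to\infty,\text{ uniformly for }\rho(\xi)<M.
\end{equation}

Let $Y:=\{\Re t>0\}\times X$, and consider the rescaled maps
\[
\phi_n(t,\xi):=\bigl(\psi(z)/n,\sigma(z)\bigr),\qquad\text{where }z=(nt)^{-W}\xi.
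\]

\begin{lem}\label{lem:rescale}
Let $K\subset Y$ be compact. For large $n$, the map $\phi_n$ is defined and injective on $K$, and its image contains $K$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:local} and \eqref{eq:asymp}, the maps $\phi_n$ are eventually defined on each compact subset of $Y$ and converge there uniformly to the identity. By the Cauchy estimates, the convergence is $C^1$ in local charts. So every point of $Y$ has a neighbourhood on which $\phi_n$ is injective, and which lies in the image of $\phi_n$, for all large $n$. Cover $K$ by finitely many of these neighbourhoods. For large $n$, two points of $K$ with the same image are so close that they lie in a common one, and hence coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Lemma~\ref{lem:rescale} with $K=\{(1,\xi)\}$ shows that $\sigma$ is onto. If $\phi(z)=\phi(z')$, then $\phi(z_n)=\phi(z'_n)$ for all $n$. For large $n$, the points $(U_n/n,\xi_n)$ and $(U'_n/n,\xi'_n)$ lie in a fixed compact subset of $Y$ and have the same image under $\phi_n$. Hence $z_n=z_n'$, and so $z=z'$.
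\end{proof}

\subsection{Geometry of the global basins}

As in \cite{BRS,Re}, automorphisms are supplied by jet interpolation.

\begin{thm}[Weickert \cite{We}, Forstneri\v{c} \cite{Fo}]\label{thm:jet}
Let $d\ge2$ and $l\in\N$. Any germ of biholomorphism of $\C^d$ fixing $0$ agrees up to $O(\|z\|^l)$ with an automorphism of $\C^d$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
Condition \eqref{eq:general} involves only a finite jet, so existence follows from Theorem~\ref{thm:jet}. Let $F$ be an automorphism and $(\zeta,\xi)\in\C\times X$. For large $n$, the points $(1+\zeta/n,\Lambda^n\xi)$ lie in a fixed compact subset of $Y$. By Lemma~\ref{lem:rescale} there are $n$ and $z\in\Omega$ with $\phi(z)=(\zeta+n,\Lambda^n\xi)$. Then $\phi(F^{-n}(z))=(\zeta,\xi)$.
\end{proof}

\section{Periodic cycles}\label{sec:cycles}

For an automorphism, Theorem~\ref{thm:B} identifies the Fatou components in $\Omega$ with the connected components of $X$, and $F$ permutes them as $\Lambda$ does. They are attracted to $0\notin\Omega$, and so are non-recurrent.

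\subsection{Products of lines and punctured lines}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $w_j=1/(kd)$ and $P=u^k$, which is $\Lambda$-invariant since $\omega^k=1$. The connected components of $X$ are $X_h=\{u=e^{2\pi ih/k}\}\cong(\C^*)^{d-1}$. Since $u(\sigma(z))=\lim\omega^{-n}n^{1/k}u_n$, we have $\Omega_h=\sigma^{-1}(X_h)$. So (1) follows from Theorem~\ref{thm:B}, and (3) from Proposition~\ref{prop:poly}.

For (2), $\phi$ maps $\Omega_h$ biholomorphically onto $\C\times X_h$, and $\Lambda$ permutes the $X_h$ in cycles of length $p$. As $\det\Lambda^p=1$, there is a diagonal matrix $L$ of trace $0$ with $e^L=\Lambda^p$. The automorphism $(\zeta,\xi)\mapsto(\zeta/p,e^{-\zeta L/p}\xi)$ of $\C\times X_h$, which untwists the rotation as in \cite{Re}, conjugates $(\zeta+p,\Lambda^p\xi)$ to $(\zeta+1,\xi)$.
\end{proof}

\begin{rem}\label{rem:same}
The basins of \cite{Re} are the sets $\bigcup_nF^{-n}(B_h)$, where $B_h$ is a domain on which $F^n\to0$ uniformly. It is defined by the inequalities $|z^j|<|u|^{b}$, for some $b\in(0,1/d)$, and by requiring $u$ to lie in a small sector around the direction $e^{2\pi ih/k}$. Every orbit in $\Omega_h$ enters $B_h$. Thus $B_h$ lies in a Fatou component meeting $\Omega_h$, and so $B_h\subseteq\Omega_h$. Hence $\Omega_h=\bigcup_nF^{-n}(B_h)$.
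\end{rem}

\subsection{Other types}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Apply Theorem~\ref{thm:B} with $\Lambda$ the identity and
\[
P=(z^1)^{r+1}+(z^2)^2+\dots+(z^d)^2,\qquad w=\bigl(\tfrac1{r+1},\tfrac12,\dots,\tfrac12\bigr).
\]
By Pham's lemma \cite[\S9]{Mi}, $X$ deformation retracts onto the join of a set of $r+1$ points and $d-1$ sets of two points. This join is homotopy equivalent to a wedge of $r$ spheres of dimension $d-1$. For $r\ge2$, its top Betti number distinguishes it from every product of copies of $\C$ and $\C^*$.

(2) Let $p\ge1$, and let $k\ge\max_i\deg g_i$ be any multiple of $p$. On $\C^{m+1}$, with coordinates $z=(z^0,z')$, take an automorphism $F$ of the form \eqref{eq:general} with $w_j=1/k$, $P=(z^0)^k$ and all $\lambda_j=e^{2\pi i/p}$. Now $X$ consists of $k$ parallel hyperplanes, each identified with $\C^m$ by $\xi\mapsto\xi'/\xi^0$. Let $t:\Omega\to\C^m$ be the composition of $\sigma$ with this map. Then $t\circ F=t$. The set $\Omega$ consists of $k$ Fatou components $\Omega_h$ in cycles of period $p$, and $(\psi,t):\Omega_h\to\C\times\C^m$ is biholomorphic.

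Let $Q_i(z):=(z^0)^kg_i(z'/z^0)$, a homogeneous polynomial of degree $k$, and define an automorphism of $\C^{m+1}\times\C^N$ by
\[
G(z,v):=\bigl(F(z),v^1e^{-Q_1(z)},\dots,v^Ne^{-Q_N(z)}\bigr).
\]
Locally uniformly on $\Omega$, we have $nQ_i(z_n)=Q_i(\Lambda^{-n}n^Wz_n)\to Q_i(\sigma(z))=g_i(t(z))$. Hence
\begin{equation}\label{eq:v}
|v_n^i|=|v^i|\,n^{-\Re g_i(t(z))+o(1)}.
\end{equation}
So $G^n\to0$ locally uniformly on the domains
\[
V_h:=\{z\in\Omega_h\mid t(z)\in D\}\times\C^N\cong\C^{N+1}\times D,
\]
which omit $0$ and form $k/p$ cycles of period $p$.

Let $V$ be the Fatou component of $G$ containing $V_h$. Then $G^n\to0$ locally uniformly on $V$. The projection of $V$ to $\C^{m+1}$ is therefore a domain in the Fatou set of $F$, and so lies in $\Omega_h$. By \eqref{eq:v}, $\Re g_i(t)\ge0$ on $V\cap\{v^i\ne0\}$, and by continuity on all of $V$. Since $g_i\circ t$ is non-constant, hence open, the inequality is strict. As $t(V)$ is connected, it lies in $D$. Thus $V=V_h$.

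(3) The complex embeds in $\R^m$, $m=2q+1$, and is a deformation retract of a compact neighbourhood $T$ with smooth boundary \cite{Hi}. Write $T=\{\chi\ge0\}$, where $\chi$ is smooth with regular value $0$, and let $K$ be a closed ball containing $T$ in its interior. Choose a non-constant real polynomial $g$ that is $C^1$-close to $\chi$ on $K$, and then a small open $m$-simplex $\Sigma\subset\R^m$ around $0$. We can arrange that all the functions
\[
x\mapsto(1-\tau)\chi(x)+\tau\Re g(x+iy),\qquad\tau\in[0,1],\ y\in\Sigma,
\]
are negative on $\partial K$ and have $0$ as a regular value on $K$. By Ehresmann's theorem,
\[
D:=\{x+iy\mid x\in K,\ y\in\Sigma,\ \Re g(x+iy)>0\}
\]
is diffeomorphic to $\Sigma\times\operatorname{int}T$, so it has the required homotopy type. It is open and closed in $\{t\in\C^m\mid\Im t\in\Sigma,\ \Re g(t)>0\}$, and so is a connected component of this set. The condition $\Im t\in\Sigma$ says that $m+1$ affine functions of $t$ have positive real part. Hence (2) applies with $N=m+2$, in dimension $2m+3=4q+5$.
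\end{proof}

\section{Slowly attracted orbits}\label{sec:slow}

We turn to the statements of \cite{Re} that do need an arithmetic hypothesis.

\begin{rem}\label{rem:Yoccoz}
For $d=2$, the Brjuno condition is necessary for all germs \eqref{eq:mono} with given multipliers to have Siegel curves tangent to both axes. Let $\lambda_1=\bar\lambda_2$ be neither a root of unity nor Brjuno. By Yoccoz \cite{Yo}, $\lambda_1x+x^2$ is not linearisable. It is conjugate to a germ $\lambda_1x+e(x)$ with $e=O(x^l)$. Take $(e(z^1),0)$ as the tail in \eqref{eq:mono}. The first axis is then invariant, and $F$ is not linearisable on it. No other smooth invariant curve is tangent to it, since invariance of a graph $z^2=c(z^1)^m+\cdots$ with $c\ne0$ would force $\lambda_1^m=\lambda_2$.
\end{rem}

The map in Theorem~\ref{thm:D} will be a limit of resonant maps, each of which drives one coordinate of a fixed orbit to $0$. The two coordinates take this role in turn. Successive perturbations were used to attract an orbit to an elliptic point by Fayad, Marco and Sauzin \cite{FMS}, for Gevrey symplectic maps. Here the perturbations have to be holomorphic.

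\subsection{Changing the resonance}

Let $d=2$ and $u=z^1z^2$, and let $\mathcal P$ be the space of polynomial maps $\C^2\to\C^2$ divisible by $u$. Products and exponentials of vectors are taken componentwise, and congruences refer to divisibility of entire maps. For $\lambda\in(S^1)^2$ and $g\in\mathcal P$, let
\[
f_{\lambda,g}(z):=\lambda ze^{-g(z)}.
\]
We write $z_n$ and $\tilde z_n$ for the orbits of the point $(1,1)$ under $f=f_{\lambda,g}$ and $\tilde f=f_{\tilde\lambda,\tilde g}$. They stay in $(\C^*)^2$.

\begin{defn}
Let $\beta\in(\N^*)^2$ and $j\in\{1,2\}$. The map $f$ has \emph{type} $(\beta,j)$ if $\lambda^\beta=1$ and there are $c\in\C^*$ and $h\in\mathcal P$ such that
\begin{itemize}
\item[(T1)] $G:=g+h-h\circ f\equiv cz^\beta e_j\mod(z^j)^{\beta_j+1}$;
\item[(T2)] $n\beta_jcz_n^\beta\to1$, and $|z_n^{3-j}|$ has a finite positive limit.
\end{itemize}
In particular $z^j_n\to0$. We call $\tilde f$ an \emph{$\varepsilon$-perturbation} of $f$ if $\|\tilde\lambda-\lambda\|<\varepsilon$, if $\|\tilde g-g\|<\varepsilon$ on the ball of radius $1/\varepsilon$, and if
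\[
|\tilde z_n^\nu|\le|z_n^\nu|+\varepsilon\qquad\text{for all }n\in\N\text{ and }\nu=1,2.
\]
\end{defn}

\begin{lem}\label{lem:moves}
Let $f$ have type $(\beta,j)$, and let $\varepsilon>0$ and $\alpha\in(\N^*)^2$.
\begin{itemize}
\item[(A)] For every $\tilde\lambda\in(S^1)^2$ sufficiently close to $\lambda$ with $\tilde\lambda^\beta=1$, there is an $\varepsilon$-perturbation of type $(\beta,j)$ with multipliers $\tilde\lambda$.
\item[(B)] If $\lambda^\alpha=1$ and $\alpha_j<\beta_j$, there is an $\varepsilon$-perturbation of type $(\alpha,j)$ with multipliers $\lambda$.
\item[(C)] If $\beta=2\alpha$, $\alpha_j=1$ and $\{\mu\in\Z^2\mid\lambda^\mu=1\}=\Z\alpha$, there is an $\varepsilon$-perturbation of type $(\alpha,3-j)$ with multipliers $\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
We treat the three cases together, with parameters $(\tilde\lambda,\delta)$ near $(\lambda,0)$. In (A) we put $\delta=0$ and $\alpha=\beta$. In (B) and (C) we put $\tilde\lambda=\lambda$ and take $\delta\ne0$. Let $i=j$ in (A) and (B), and $i=3-j$ in (C). We aim for type $(\alpha,i)$. Note that
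\[
\kappa:=\alpha_i/\beta_i=\alpha_j/\beta_j\in(0,1],
\]
with $\kappa<1$ in (B) and (C).

For an entire map $\varphi$, let $[\varphi]_M$ be the sum of its monomials that are not divisible by $u^M$. Since $u$ divides $g$, we may truncate the exponential series when computing $[h\circ f_{\lambda,g}]_M$. So this is an element of $\mathcal P$, of degree bounded in terms of $M$, $\deg g$ and $\deg h$, and it depends continuously on $\lambda$ and on the coefficients of $g$.

\emph{Step 1: improving $h$ in case (C).}
Here $G-cz^\beta e_j$ is divisible by $z^i(z^j)^3$. By the previous paragraph, it contains only finitely many monomials $z^\mu$ with $\mu_i<3\alpha_i$. For these, $\mu_j\ge3$ implies $\mu\notin\Z\alpha$, so $\lambda^\mu\ne1$. Adding $z^\mu v$ to $h$, with $v\in\C^2$, changes $G$ by $(1-\lambda^\mu)z^\mu v$ plus a multiple of $uz^\mu$. We can therefore remove these monomials in finitely many steps, in order of increasing $\mu_i$, and assume
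\begin{equation}\label{eq:better}
G\equiv cz^\beta e_j\mod z^{3\alpha}\qquad\text{in case (C)}.
\end{equation}
From now on $h$ is fixed.

\emph{Step 2: the perturbed map.}
Let $M=2(\beta_1+\beta_2)$, $g_0=g$ and
\[
g_{m+1}:=g+\delta z^\alpha e_i+[h\circ f_{\tilde\lambda,g_m}-h\circ f]_M.
\]
Since $u$ divides $h$, induction shows that $u^{m+1}$ divides $g_{m+1}-g_m$. Put $\tilde g:=g_M$ and $\tilde f:=f_{\tilde\lambda,\tilde g}$. Then
\begin{equation}\label{eq:Gtilde}
\tilde G:=\tilde g+h-h\circ\tilde f\equiv G+\delta z^\alpha e_i\mod u^M.
\end{equation}
The polynomial $\tilde g$ has bounded degree, depends continuously on $(\tilde\lambda,\delta)$, and equals $g$ at $(\lambda,0)$. By (T1), \eqref{eq:better} and \eqref{eq:Gtilde}, the map $\tilde f$ satisfies (T1) for the type $(\alpha,i)$, with coefficient $c$ in (A) and $\delta$ in (B) and (C).

Let $Z:=ze^{h(z)}$, so that $Z\circ\tilde f=\tilde\lambda Ze^{-\tilde G}$, and define
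\[
a:=\beta_jcZ^\beta,\qquad b:=\beta_i\delta Z^\alpha,\qquad s:=|a|+|b|,\qquad\tau:=1/(\beta_1+\beta_2).
\]
In case (A) we have $b=0$, and statements about $\arg b$ or $\log b$ are to be omitted. With $\ell:=\lim|z_n^{3-j}|$, let
\[
K:=\{|z^j|\le1,\ \ell/2\le|z^{3-j}|\le2\ell\},
\]
where the lower bound is dropped in case (C). On $K$, uniformly in $\tilde\lambda$ and $|\delta|\le1$, we have $u=O(|a|^\tau)$ and
\begin{equation}\label{eq:drive}
\tilde G=\frac a{\beta_j}e_j+\frac b{\beta_i}e_i+O(|a|^\tau s).
\end{equation}
Indeed, $\tilde G-cz^\beta e_j-\delta z^\alpha e_i$ is divisible by $(z^j)^{\beta_j+1}=O(|a|^{1+1/\beta_j})$ in (A) and (B), and by $z^{3\alpha}=O(|a|^{3/2})$ in (C). The quotients are uniformly bounded on $K$ by the maximum principle. Replacing $z$ by $Z$ in the two main terms costs $O(|u|s)$.

Write $a_n,b_n,s_n,Z_n$ for the values at $\tilde z_n$. Since $\tilde\lambda^\alpha=\tilde\lambda^\beta=1$, we get for $\tilde z_n\in K$ and small $s_n$
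\begin{equation}\label{eq:ab}
\begin{aligned}
\log(a_{n+1}/a_n)&=-(a_n+b_n)+O(|a_n|^\tau s_n),\\
\log(b_{n+1}/b_n)&=-\kappa(a_n+b_n)+O(|a_n|^\tau s_n).
\end{aligned}
\end{equation}

\emph{Step 3: control of the orbit.}
Let $r>0$ be small. The constants in this step do not depend on $r$, $n$ or the parameters. By (T2), we can fix $n_0$ such that $|a(z_{n_0})|<r$, $|\arg a(z_{n_0})|<r$, and $|z_n^\nu|$ differs from $|z_{n_0}^\nu|$ by less than $r$ for $n\ge n_0$ and $\nu=1,2$. In (B) and (C), fix the argument of $\delta$ so that $\delta Z(z_{n_0})^\alpha>0$. For $(\tilde\lambda,\delta)$ close enough to $(\lambda,0)$, we then have
\[
\|\tilde z_n-z_n\|<r\ \text{ for }n\le n_0,\qquad s_{n_0}<r,\qquad|\arg a_{n_0}|<r,\qquad|\arg b_{n_0}|<r.
\]
We claim that for all $n\ge n_0$
\begin{equation}\label{eq:trap}
\tilde z_n\in K,\qquad s_n<r,\qquad|\arg a_n|\le1/2,\qquad|\arg b_n|\le1.
\end{equation}
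This holds at $n_0$. Assume it for all indices $m$ with $n_0\le m\le n$. As $\cos1>1/2$, \eqref{eq:ab} gives
\begin{equation}\label{eq:decay}
|a_{m+1}|\le|a_m|e^{-s_m/2},\qquad|b_{m+1}|\le|b_m|.
\end{equation}
Hence $s_{n+1}<r$. Also $|a_m|^\tau s_m=O(|a_m|^\tau-|a_{m+1}|^\tau)$, so the errors telescope:
\begin{equation}\label{eq:sum}
\sum_{m=n_0}^n|a_m|^\tau s_m=O(r^\tau).
\end{equation}
Since $\Re a_m$ and $\Re b_m$ are non-negative, summing \eqref{eq:drive} gives
\begin{equation}\label{eq:moduli}
|Z_{n+1}^\nu|\le(1+O(r^\tau))|Z_{n_0}^\nu|\qquad\text{for }\nu=1,2.
\end{equation}
In (A) and (B) it also gives $|Z_{n+1}^{3-j}|=(1+O(r^\tau))|Z_{n_0}^{3-j}|$. The point $\tilde z_{n+1}$ lies in the bounded set $\tilde f(K)$, and $u(\tilde z_{n+1})=O(u(\tilde z_n))=O(r^\tau)$. Thus $h=O(r^\tau)$ at $\tilde z_{n+1}$ and at $\tilde z_{n_0}$, and the same estimates hold with $\tilde z$ in place of $Z$. In particular $\tilde z_{n+1}\in K$.

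By \eqref{eq:ab} and \eqref{eq:sum}, we have $\arg b_m=\kappa\arg a_m+O(r^\tau)$ for $n_0\le m\le n+1$, and $\arg a_{n+1}-\arg a_n=O(r)$. If $|\arg a_n|<1/4$, it follows that $|\arg a_{n+1}|\le1/2$. If instead $1/4\le\pm\arg a_n\le1/2$, then $\kappa/8\le\pm\arg b_n\le1$, so
\[
\pm\Im(a_n+b_n)\ge s_n\sin(\kappa/8).
\]
This dominates the error in \eqref{eq:ab}, so $|\arg a_{n+1}|\le|\arg a_n|$. In both cases $|\arg a_{n+1}|\le1/2$, and therefore $|\arg b_{n+1}|\le1$. This proves \eqref{eq:trap}.

By \eqref{eq:moduli} for $\tilde z$ and the choice of $n_0$, we have $|\tilde z_n^\nu|\le|z_n^\nu|+O(r^\tau)$ for all $n$. So $\tilde f$ is an $\varepsilon$-perturbation of $f$ if we first take $r$ small and then $(\tilde\lambda,\delta)$ close to $(\lambda,0)$.

\emph{Step 4: condition (T2).}
By \eqref{eq:decay}, $a_n\to0$, and so $Z_n^\nu/\tilde z_n^\nu\to1$. In case (A), \eqref{eq:ab} gives $1/a_{n+1}-1/a_n\to1$, so $na_n\to1$. In (B) and (C), \eqref{eq:ab} and \eqref{eq:sum} give $|b_n|\approx|a_n|^\kappa$, with constants now depending on $\delta$. Hence $b_n\to0$, $a_n=o(b_n)$ and $1/b_{n+1}-1/b_n\to\kappa$. It follows that
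\[
n\alpha_i\delta Z_n^\alpha=n\kappa b_n\to1,
\]
and that $|a_n|\approx n^{-1/\kappa}$ is summable. In all cases, \eqref{eq:drive} and \eqref{eq:sum} now show that the component $3-i$ of $\tilde G(\tilde z_n)$ is absolutely summable. So $|\tilde z_n^{3-i}|$ has a finite positive limit, and $\tilde f$ has type $(\alpha,i)$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We construct maps $f_m$ of type $(\beta,j_m)$, where $j_m$ alternates between $2$ and $1$, where $\beta_{3-j_m}=1$, and where $N_m:=\beta_{j_m}\ge3$ is strictly increasing. We start with
\[
f_0(x,y)=\bigl(x,ye^{-xy^3/3}\bigr).
\]
The orbit of $(1,1)$ satisfies $x_n=1$ and $ny_n^3\to1$, so $f_0$ has type $((1,3),2)$ with $h=0$.

Given $f_m$ and $\varepsilon_m>0$, write $j=j_m$ and define $\alpha$ by $\alpha_j=1$ and $\alpha_{3-j}=N_{m+1}$, with $N_{m+1}>N_m$ to be chosen. We make four successive $\varepsilon_m$-perturbations using Lemma~\ref{lem:moves}.
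\begin{enumerate}
\item The circle $\{\lambda^\beta=1\}$ is parametrised by $\lambda_j$, and on it $\lambda^\alpha=\lambda_j^{1-N_mN_{m+1}}$. For large $N_{m+1}$, the points with $\lambda^\alpha=1$ are as dense in this circle as we wish. By (A), we move the multipliers to one of them.
\item As $2\alpha_j=2<\beta_j$, (B) lets us pass to type $(2\alpha,j)$.
\item By (A), we move the multipliers along $\{\lambda^\alpha=1\}$ so that $\lambda_{3-j}$ is not a root of unity. Then $\lambda^\mu=1$ exactly for $\mu\in\Z\alpha$.
\item By (C), we pass to a map $f_{m+1}$ of type $(\alpha,3-j)$.
\end{enumerate}
Take $\varepsilon_0=1$. For $m\ge1$, the multipliers of $f_m$ satisfy $\lambda^\mu\ne1$ for $0<|\mu_1|+|\mu_2|\le N_m$. Choose $\varepsilon_m\le\varepsilon_{m-1}/2$ so small that this remains true for all $\lambda$ at distance at most $8\varepsilon_m$ from them.

The perturbations after $f_m$ have total size at most $8\varepsilon_m$. Thus $f_m$ converges locally uniformly on $\C^2$ to a map $f(z)=\lambda ze^{-g(z)}$, with $g$ entire and $g(0)=0$, and $\lambda^\mu\ne1$ for all $\mu\ne0$. The orbit $z_n$ of $(1,1)$ under $f$ lies in $(\C^*)^2$. Comparing it with the orbit under $f_m$, we find
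\[
\limsup_{n\to\infty}|z_n^{j_m}|\le8\varepsilon_m\qquad\text{for every }m.
\]
Since $j_m$ alternates, $z_n\to0$. This proves the first assertion.

Now let $d\ge3$. Choose $\lambda_3,\dots,\lambda_{d-1}\in S^1$ such that $\lambda_1,\dots,\lambda_{d-1}$ are multiplicatively independent, and set $\lambda_d=(\lambda_1\cdots\lambda_{d-1})^{-1}$. Since $f$ has no resonances, its germ is conjugate to $(\lambda_1z^1,\lambda_2z^2)+e(z^1,z^2)$ with $e=O(\|z\|^l)$. The germ
\[
F(z):=\Lambda z\Bigl(1-\frac{(z^1\cdots z^d)^k}{kd}\Bigr)+\bigl(e(z^1,z^2),0,\dots,0\bigr)
\]
is one-resonant and of the form \eqref{eq:mono}. It preserves the plane $\{z^3=\dots=z^d=0\}$ and is conjugate to $f$ there. So it has a non-zero orbit in this plane converging to $0$. The product $z^1\cdots z^d$ vanishes along this orbit, which therefore lies in none of the $\Omega_h$.
\end{proof}

\end{document}
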